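# Border Strips, Continued Fractions, and the Zeros of Skew Schur Functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $\lambda/\mu$ be a skew shape. Our notation for partitions and symmetric functions is that of [EC2]. The principal specialization $s_{\lambda/\mu}(1,q,\dots,q^{t-1})$ is a polynomial $S_{\lambda/\mu}(u)$ in $u=q^t$ with coefficients in $\mathbb Q(q)$. At $q=1$ it becomes a polynomial $s_{\lambda/\mu}(1^t)$ in $t$. When $\mu=\emptyset$, the hook-content formula factors both polynomials, and a square of content $k$ contributes $1-uq^k$ or $t+k$. We ask what remains of this factorization for an arbitrary skew shape.

Stanley [St] raised the question for content $0$. The *rank* of $\lambda/\mu$, introduced by Nazarov and Tarasov [NT], is the least number of border strips whose successive removal exhausts $\lambda/\mu$. Stanley asked whether it is the exponent of $t$ in $s_{\lambda/\mu}(1^t)$. The difficulty is to show that a certain signed sum does not cancel. Yan, Yang and Zhou [YYZ] reduced this to the nonsingularity of restricted Cauchy matrices, which Chen and Yang [CY] proved.

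We treat all contents. For $k\ge0$, define the *$k$-rank* $r_k(\lambda/\mu)$ to be the least number of border strips whose successive removal from $\lambda/\mu$ leaves no row with more than $k$ squares. Define $r_{-k}(\lambda/\mu)$ in the same way using columns. Thus $r_0$ is the rank.

**Theorem A.** *For every skew shape $\lambda/\mu$ and every integer $k$, the exponent of $1-uq^k$ in $S_{\lambda/\mu}(u)$ is exactly $r_k(\lambda/\mu)$.*

The proof rests on a change of variables that removes all cancellation. Let $z(\lambda/\mu)$ be the height of a greedy border strip tableau of $\lambda/\mu$, as in [St, §5]. Write
$$\sum_{n\ge0}h_nx^n=\cfrac1{1-\cfrac{\alpha_1x}{1-\cfrac{\alpha_2x}{1-\cdots}}}.\tag{1}$$

**Theorem B.** *The polynomial $(-1)^{z(\lambda/\mu)}s_{\lambda/\mu}$ in $\alpha_1,\alpha_2,\dots$ has nonnegative integer coefficients, and the least exponent of $\alpha_1$ in it is $\operatorname{rank}(\lambda/\mu)$. A real specialization makes $(-1)^{z(\lambda/\mu)}s_{\lambda/\mu}$ positive for all $\lambda/\mu$ if and only if the $h_n$ are the moments of a probability measure on $[0,\infty)$ with infinite support.*

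This is a signed counterpart of the Edrei–Thoma theorem, which describes the specializations making all skew Schur functions nonnegative. It also turns Stanley's signed sum into a sum of positive terms.

Our third result locates the zeros at $q=1$.

**Theorem C.**

(a) *For $k\in\{-1,0,1\}$, the exponent of $t+k$ in $s_{\lambda/\mu}(1^t)$ is $r_k(\lambda/\mu)$. This can fail for $k=\pm2$.*

(b) *As $\lambda/\mu$ varies, the real zeros of $s_{\lambda/\mu}(1^t)$ have closure $(-\infty,-1]\cup\{0\}\cup[1,\infty)$.*

(c) *The complex zeros are dense in $\mathbb C$.*

The case $k=0$ of (a) is the theorem of Chen and Yang. Parts (b) and (c) resemble the theorems of Jackson, Thomassen and Sokal on chromatic polynomials (see [So]). We do not obtain a formula for the exponent of $t+k$ at $q=1$ when $|k|\ge2$.

The tools behind Theorem B are classical: Flajolet's path interpretation of (1) [Fl] and the Lindström–Gessel–Viennot lemma [GV]. When the Jacobi–Trudi matrix has no zero entry, it is a submatrix of a Hankel matrix with its columns reversed, and the path argument is Viennot's [Vi]. The total nonnegativity of Hurwitz matrices [HT] is also closely related. What we add is the treatment of arbitrary skew shapes, the identification of the rank and the greedy height in the path model, and the consequences in Theorems A and C.

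Section 2 gives several descriptions of the $k$-rank. Theorems B, A and C are proved in Sections 3, 4 and 5, respectively. Section 6 deduces inequalities for skew characters.

## 2. Descriptions of the $k$-rank.

Fix $n\ge\ell(\lambda)$ and put
$$A=\{\lambda_i-i:1\le i\le n\}=\{a_1<\dots<a_n\},$$
$$B=\{\mu_i-i:1\le i\le n\}=\{b_1<\dots<b_n\}.$$
These sets record the 0's in the two lines of the code of $\lambda/\mu$ [St, §2]. With $h_j=0$ for $j<0$, the Jacobi–Trudi identity reads
$$s_{\lambda/\mu}=\det(h_{a-b})_{a\in A,\,b\in B}.\tag{2}$$
Also $\operatorname{rank}(\lambda/\mu)=|A\setminus B|$ by [St, Prop. 2.2].

For sets of equal size, write $B\le A$ if $b_i\le a_i$ for all $i$. Equivalently, $|B_{\le x}|\ge|A_{\le x}|$ for all $x$, where $B_{\le x}=B\cap(-\infty,x]$. Up to a common translation, the pairs with $B\le A$ are exactly those arising from skew shapes.

Let $k\ge0$. A *$k$-matching* is a set of pairs $(b,a)\in B\times A$ with $0\le a-b\le k$, in which the $b$'s are distinct and the $a$'s are distinct. If two subsets are joined by a $k$-matching, then the increasing bijection between them is also a $k$-matching.

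**2.1 Lemma.** *Suppose a $k$-matching of maximum size leaves $I\subseteq A$ and $J\subseteq B$ unmatched. Then $a-b\notin[0,k]$ for all $a\in I$ and $b\in J$. Moreover, $J\le I-(k+1)$.*

**Proof.** The first assertion follows from maximality. Given it, the second reduces to $J\le I$.

Fix $a\in I$ and put $x_0=a$. As long as some matched pair $(y,x)$ satisfies $y\le x_{i-1}<x$, choose one and call it $(y_i,x_i)$. Suppose the process stops at $x_s$.

We claim that $J$ has no element in $(a,x_s]$. Otherwise $x_{i-1}<b\le x_i$ for some $b\in J$ and some $i\le s$. We could then replace $(y_1,x_1),\dots,(y_i,x_i)$ by
$$(y_1,x_0),\ \dots,\ (y_i,x_{i-1}),\ (b,x_i)$$
and obtain a larger $k$-matching.

No matched pair has exactly one entry $\le x_s$. Hence
$$|J_{\le a}|-|I_{\le a}|\ \ge\ |J_{\le x_s}|-|I_{\le x_s}|=|B_{\le x_s}|-|A_{\le x_s}|\ \ge\ 0.$$
Since this holds for every $a\in I$, we have $J\le I$. $\square$

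**2.2 Proposition.** *For $k\ge0$, the following numbers are equal.*

(a) $r_k(\lambda/\mu)$.

(b) *The number of elements of $A$ left unmatched by a $k$-matching of maximum size.*

(c) *The corank of the matrix in (2) when $\sum h_jx^j=\prod_{i=1}^k(1-q^{-i}x)$.*

**Proof.** The number (a) is the least rank of $\lambda/\nu$, where $\mu\subseteq\nu\subseteq\lambda$ and the rows of $\nu/\mu$ have length at most $k$. Given such a $\nu$, let $C=\{\nu_i-i:1\le i\le n\}$. The increasing bijection $B\to C$ restricts to a $k$-matching that covers $A\cap C$. Therefore (b) is at most $|A\setminus C|=\operatorname{rank}(\lambda/\nu)$.

Conversely, among the maximum $k$-matchings choose one minimizing $\sum(a-b)$, and let $I,J$ be as in Lemma 2.1. Then $J\cap A=\emptyset$. Indeed, if $b\in J\cap A$, then using the pair $(b,b)$ would either enlarge the matching or reduce the sum.

Put $C=(A\setminus I)\cup J$. Adding the pairs $(b,b)$ for $b\in J$ gives a $k$-matching from all of $B$ onto $C$. Lemma 2.1 gives $C\le A$. So $C$ comes from an admissible $\nu$ with $\operatorname{rank}(\lambda/\nu)=|I|$, and (a) equals (b).

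Under the specialization in (c), the minor corresponding to a skew shape $D$ is
$$(-1)^{|D|}\,s_{D'}(q^{-k},\dots,q^{-1}),\tag{3}$$
where $D'$ is the transpose of $D$. This is nonzero exactly when every row of $D$ has length at most $k$. Minors that do not correspond to skew shapes vanish. Thus a minor is nonzero exactly when its columns and rows are joined by a $k$-matching, so (b) equals (c). $\square$

## 3. An expansion without cancellation.

Regard the elements of $B\setminus A$ as left parentheses and those of $A\setminus B$ as right parentheses. Let $\mathcal P$ be the resulting noncrossing set of pairs $(b,a)$. This is Stanley's set $\mathcal P(\lambda/\mu)$, and by [St, §5],
$$z(\lambda/\mu)=\sum_{(b,a)\in\mathcal P}\#\{a'\in A:b<a'<a\}.$$

Let $w:B\to A$ be the bijection that fixes $A\cap B$ and otherwise follows $\mathcal P$. An inversion of $w$ consists of a pair of $\mathcal P$ together with a pair or a fixed point nested inside it. Hence $w$ has $z(\lambda/\mu)$ inversions. The element $a_i$ lies strictly inside $|B_{\le a_i}|-i$ pairs of $\mathcal P$, so we also have
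$$z(\lambda/\mu)=\#\{(i,j):i<j,\ b_j\le a_i\}.\tag{4}$$
In particular, $z(\lambda/\mu)$ depends only on the positions of the zeros in the Jacobi–Trudi matrix.

A *Dyck path from $b$ to $a$* goes from $(2b,0)$ to $(2a,0)$ with steps $(1,\pm1)$ and never passes below the horizontal axis. When $a=b$ it is a single vertex. An up step ending at height $i$ has weight $\alpha_i$, and a down step has weight $1$.

A *Dyck system* of $\lambda/\mu$ is a family of $n$ vertex-disjoint Dyck paths from the elements of $B$ to the elements of $A$. Its weight is the product of the weights of its steps.

**3.1 Theorem.** *Under the substitution (1),*
$$(-1)^{z(\lambda/\mu)}s_{\lambda/\mu}=\sum_{\Pi}\operatorname{wt}(\Pi),\tag{5}$$
*where $\Pi$ ranges over the Dyck systems of $\lambda/\mu$. The least exponent of $\alpha_1$ on the right is $\operatorname{rank}(\lambda/\mu)$.*

**Proof.** By [Fl], $h_{a-b}$ is the total weight of the Dyck paths from $b$ to $a$. By the Lindström–Gessel–Viennot lemma, the determinant (2) is the sum of the weights of the Dyck systems, each multiplied by the sign of the bijection $B\to A$ that it induces.

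If $b\in A\cap B$, then some path starts at $(2b,0)$ and some path ends there. Disjointness forces these to be the same one-vertex path. The remaining paths join $B\setminus A$ to $A\setminus B$. Two Dyck paths whose endpoints satisfy $b<b'<a<a'$ must share a vertex, so the remaining pairs are noncrossing. Thus every system induces $w$, which proves (5).

Each of the $|A\setminus B|$ nontrivial paths begins with a step of weight $\alpha_1$. On the other hand, join each pair of $\mathcal P$ by the path that goes straight up and then straight down. Together with the trivial paths, these form a Dyck system in which each nontrivial path has exactly one such step. $\square$

For instance, the shape $332/1$ considered in [St] has $z=2$ and six Dyck systems:
$$s_{332/1}=\alpha_1^3\alpha_2\alpha_3\bigl(\alpha_2\alpha_3+(\alpha_3+\alpha_4)^2+\alpha_4\alpha_5\bigr).\tag{6}$$

We recall the theorem of Stieltjes (see [Wa]). For a real sequence with $h_0=1$, the following are equivalent:

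- the $h_j$ are the moments of a measure on $[0,\infty)$ with infinite support;
- (1) holds with all $\alpha_i>0$;
- the determinants $\det(h_{i+j})_{i,j=0}^m$ and $\det(h_{i+j+1})_{i,j=0}^m$ are positive for all $m\ge0$.

**Proof of Theorem B.** Theorem 3.1 gives the first sentence. Together with Stieltjes' theorem, it also gives the "if" part of the second.

For the converse, apply (4) to the rectangles $(m^{m+1})$ and $((m+1)^{m+1})$. In both cases $z=\binom{m+1}2$. Reversing the columns in (2) shows that $(-1)^zs_\lambda$ for these two rectangles gives the two Hankel determinants above. $\square$

We will use the following restatement. It follows from (4) after normalizing the measure.

**3.2 Corollary.** *Let $m_0,m_1,\dots$ be the moments of a positive measure on $[0,\infty)$ with infinite support, and put $m_j=0$ for $j<0$. If $B\le A$, then $\det(m_{a-b})_{a\in A,\,b\in B}$ is nonzero. Its sign is the sign of $w$, and it depends only on which entries of the matrix are zero.*

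## 4. The factors of the principal specialization.

Write $(c;q)_j=(1-c)(1-cq)\cdots(1-cq^{j-1})$. We need a special case of Heine's continued fraction [He]. If $h_j=(c;q)_j/(d;q)_j$, then (1) holds with $\alpha_1=(1-c)/(1-d)$ and, for $j\ge1$,
$$\alpha_{2j}=\frac{q^{j-1}(1-q^j)(c-dq^{j-1})}{(1-dq^{2j-2})(1-dq^{2j-1})},\qquad
\alpha_{2j+1}=\frac{q^{j}(1-cq^j)(1-dq^{j-1})}{(1-dq^{2j-1})(1-dq^{2j})}.\tag{7}$$
For $f\in\mathbb Q(q)$, let $\operatorname{ord}f$ be the order of $f$ at $q=0$.

**4.1 Lemma.** *Let $k\ge0$. Put $m_j=(q;q)_j/(q^{k+2};q)_j$ for $j\ge0$ and $m_j=0$ for $j<0$. If $B\le A$, then*
$$\operatorname{ord}\det(m_{a-b})_{a\in A,\,b\in B}=\sum_{x\in\mathbb Z}\binom{o_x}{2},\qquad o_x=|B_{\le x}|-|A_{\le x-1}|.$$

**Proof.** Taking $c=q$ and $d=q^{k+2}$ in (7) gives $\alpha_i=q^{\lfloor i/2\rfloor}(1+O(q))$. The leading terms in (5) therefore cannot cancel. So the order of the determinant is the least order of the weight of a Dyck system.

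Consider a vertex of a path at height $2i>0$. It begins either an up step, whose weight has order $i$, or a down step from height $2i$. Along a Dyck path, the down steps from height $2i$ are equinumerous with the up steps to height $2i$, whose weights also have order $i$. Hence $\operatorname{ord}\operatorname{wt}(\Pi)$ is half the sum of the heights of the vertices of $\Pi$ with even abscissa.

At abscissa $2x$ there are exactly $o_x$ vertices, and they have distinct even heights. They therefore contribute at least $\binom{o_x}2$.

To attain all these bounds at once, put $\delta_x=|B_{\le x}|-|A_{\le x}|$. Place vertices at heights $0,2,\dots,2o_x-2$ over $2x$, and at heights $1,3,\dots,2\delta_x-1$ over $2x+1$. We have $o_x=\delta_x+1$ if $x\in A$, and $o_x=\delta_x$ otherwise. Likewise $o_{x+1}=\delta_x+1$ if $x+1\in B$, and $o_{x+1}=\delta_x$ otherwise.

Join the vertices over $2x+1$, in order, to the highest $\delta_x$ vertices on each side. All these edges are legal steps. The resulting paths begin precisely at $B$ and end precisely at $A$, so they form a Dyck system. $\square$

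**Proof of Theorem A.** The specialization defining $S_{\lambda/\mu}$ sends $p_j$ to $(1-u^j)/(1-q^j)$. Replacing $q$ by $q^{-1}$ multiplies this by $-q^j$, and so turns $S_{\lambda/\mu}$ into $(-q)^{|\lambda/\mu|}S_{\lambda'/\mu'}$. We may therefore assume $k\ge0$.

Put $r=r_k(\lambda/\mu)$ and $\varepsilon=1-uq^k$. Since $h_j=(u;q)_j/(q;q)_j$, the matrix in (2) has an expansion
$$M+\varepsilon M'+O(\varepsilon^2).$$
By the $q$-binomial theorem, $M$ is the matrix of Proposition 2.2(c), which has corank $r$. Consequently $\varepsilon^r$ divides $S_{\lambda/\mu}$, and the coefficient of $\varepsilon^r$ is
$$\sum_{I,J}\pm\det M_{A\setminus I,\,B\setminus J}\cdot\det M'_{I,J}.\tag{8}$$
Here $I\subseteq A$ and $J\subseteq B$ have $r$ elements each. Call $(I,J)$ *admissible* if the first determinant is nonzero. We show that exactly one term of (8) has least order.

Since $M$ has rank $n-r$, the pair $(I,J)$ is admissible exactly when $A\setminus I$ indexes a row basis and $B\setminus J$ indexes a column basis. By the greedy property of bases [Ga], there is a row basis that is componentwise largest and a column basis that is componentwise smallest. Let $I_0$ and $J_0$ be their complements. Then
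$$I_0\le I\quad\text{and}\quad J\le J_0\qquad\text{for every admissible }(I,J).\tag{9}$$

The first determinant in (8) has the form (3). The unique tableau of $D'$ whose weight has least order is the one that fills each column with $1,2,3,\dots$. If the rows of $D$ have lengths $l_1,l_2,\dots$, the determinant therefore has order
$$-\sum_i\varphi(l_i),\qquad \varphi(l)=k+(k-1)+\dots+(k-l+1).$$
The function $\varphi$ is strictly increasing on $\{0,\dots,k\}$. The $l_i$ are the differences between corresponding elements of $A\setminus I$ and $B\setminus J$. Hence this order is strictly smaller at $(I_0,J_0)$ than at any other admissible pair.

Now consider the second determinant. An admissible pair is the unmatched part of a maximum $k$-matching. By Lemma 2.1, every entry of $M'_{I,J}$ has $a-b<0$ or $a-b>k$. For $j>k$, the coefficient of $\varepsilon$ in $h_j$ is
$$\frac{(q^{-k};q)_k\,(q;q)_{j-k-1}}{(q;q)_j}=\gamma\,m_{j-k-1},$$
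where $m$ is as in Lemma 4.1 and $\gamma\ne0$ is independent of $j$. Thus
$$\det M'_{I,J}=\gamma^r\det(m_{a-k-1-b})_{a\in I,\,b\in J}.$$
Lemma 2.1 also gives $J\le I-(k+1)$, so Lemma 4.1 applies. The last determinant is nonzero, and its order is
$$\sum_x\binom{|J_{\le x}|-|I_{\le x+k}|}{2}.$$
The upper entries here are nonnegative, and by (9) each is smallest at $(I_0,J_0)$.

So the term of (8) indexed by $(I_0,J_0)$ has strictly smaller order than every other term. The sum is therefore nonzero. $\square$

**4.2 Corollary.** *For $k\ge0$, the largest $r$ such that $s_{\lambda/\mu}$ lies in the $r$th power of the ideal $(h_{k+1},h_{k+2},\dots)$ is $r_k(\lambda/\mu)$.*

**Proof.** By Proposition 2.2(b), every nonzero term of (2) has at least $r_k(\lambda/\mu)$ factors $h_j$ with $j>k$. Each such $h_j$ specializes to a multiple of $1-uq^k$, so Theorem A rules out a higher power. $\square$

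For $k=0$ this is Stanley's result that the least degree of $s_{\lambda/\mu}$ in the power sums is its rank.

## 5. The zeros of $s_{\lambda/\mu}(1^t)$.

Throughout this section, $h_j=\binom{t+j-1}{j}$. Putting $c=q^t$ and $d=q$ in (7) and letting $q\to1$ gives
$$\alpha_1=t,\qquad\alpha_{2j}=\frac{j-t}{4j-2},\qquad\alpha_{2j+1}=\frac{j+t}{4j+2}.\tag{10}$$
We will also use the symmetry
$$s_{\lambda/\mu}(1^{-t})=(-1)^{|\lambda/\mu|}s_{\lambda'/\mu'}(1^t).\tag{11}$$

**5.1 Proposition.** *For $-1<t<1$, we have*
$$(-1)^{z(\lambda/\mu)}\,t^{-\operatorname{rank}(\lambda/\mu)}\,s_{\lambda/\mu}(1^t)>0,$$
*where the left side is regarded as a polynomial in $t$.*

**Proof.** For $0\le t<1$ this follows from Theorem 3.1 and (10). By (11) there is no zero in $(-1,0)$, so the sign persists on that interval. $\square$

At $t=0$, equation (5) expresses the absolute value of Stanley's coefficient $y(\lambda/\mu)$ as a sum of positive terms. For example, (6) gives
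$$y(332/1)=\tfrac1{12}\left(\tfrac1{12}+\tfrac14+\tfrac1{15}\right)=\tfrac1{30},$$
in agreement with the signed sum $\frac15-\frac14+\frac1{12}$ from [St, §5].

**Proof of Theorem C(a).** Proposition 5.1 covers $k=0$. By (11), it remains to treat $k=1$. Put $t=-1+\varepsilon$. Then
$$\sum h_jx^j=1-x-\varepsilon(1-x)\log(1-x)+O(\varepsilon^2).$$
Write the matrix in (2) as $M+\varepsilon M'+O(\varepsilon^2)$. For $a-b\ge2$ we have $M'_{ab}=-m_{a-b-2}$, where now $m_j=\int_0^1y^j(1-y)\,dy$.

Let $\Gamma=\{2a:a\in A\}\cup\{2b+1:b\in B\}$. We have $M_{ab}\ne0$ exactly when $2a$ and $2b+1$ are consecutive integers. So $M$ is a direct sum of bidiagonal blocks, one for each maximal run of consecutive integers in $\Gamma$. There are three kinds of runs.

- A run of even length gives an invertible block.
- A run with both ends odd gives a block of full row rank. Its kernel is spanned by the vector of all 1's.
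- A run with both ends even gives a block of full column rank. Its left kernel is spanned by the vector of all 1's.

By Proposition 2.2(b), there are $r=r_1(\lambda/\mu)$ runs of each of the last two kinds. Let $J_1,\dots,J_r$ be the column sets of the runs of the second kind, and $I_1,\dots,I_r$ the row sets of those of the third kind, both from left to right. The determinant is divisible by $\varepsilon^r$. Up to a nonzero factor, the coefficient of $\varepsilon^r$ is
$$\det\Bigl(\sum_{a\in I_i,\ b\in J_j}M'_{ab}\Bigr)_{i,j=1}^r.\tag{12}$$

For $a\in I_i$ and $b\in J_j$, we have $a-b\ge2$ if the run of $J_j$ precedes that of $I_i$, and $a<b$ otherwise. Moreover, $J_i$ precedes $I_i$. To see this, let $a=\max I_i$. Since $2a+1\notin\Gamma$ and $|B_{\le a}|\ge|A_{\le a}|$, the part of $\Gamma$ up to $2a$ has at least as many odd elements as even ones. It therefore contains at least $i$ runs of the second kind.

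Expand (12) by multilinearity in the rows and columns. Apart from a common factor $(-1)^r$, each resulting determinant has the form in Corollary 3.2, and all of them have their zero entries in the same positions. They are thus nonzero and of the same sign, so (12) is nonzero.

For the failure at $k=2$, take $\lambda/\mu=(5,2^5)/(1)$. Then $r_2=1$ and
$$s_{\lambda/\mu}=s_{(4,2^5)}+s_{(5,2^4,1)}.$$
The hook products of these two partitions are $12441600$ and $4147200$, in ratio $3:1$. By the hook-content formula, $s_{\lambda/\mu}(1^t)$ is a constant multiple of
$$s_{(4,2^4,1)}(1^t)\,\bigl((t-4)+3(t+4)\bigr).$$
Both factors vanish at $t=-2$. Transposing gives an example for $k=-2$. $\square$

The density statements need only border strips.

**5.2 Lemma.** *Every $t_0$ with $\operatorname{Re}t_0>1$ is a limit of zeros of the polynomials $s_{\lambda/\mu}(1^t)$. If $t_0$ is real, it is a limit of real zeros.*

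**Proof.** Let $D$ be the border strip $(N+b-1,b,1^l)/(b-1)$. Then
$$s_D=h_Ns_{(b,1^l)}-s_{(N+b,1^l)},\qquad s_{(b,1^l)}(1^t)=\frac{b}{b+l}\binom{t-1}{l}h_b.$$
As $N\to\infty$, we get
$$\frac{s_D(1^t)}{h_N\binom{t-1}{l}}\ \longrightarrow\ \frac{b}{b+l}\,h_b-1,$$
locally uniformly on $\operatorname{Re}t>0$. By Hurwitz's theorem, every solution of $h_b(t)=1+l/b$ in this half-plane is a limit of zeros. Since $h_b$ is increasing on $(0,\infty)$, every positive solution is a limit of real zeros.

Now let $b\to\infty$. We have $h_b(t)\sim b^{t-1}/\Gamma(t)$ locally uniformly. Hence $|h_b(t_0)|\to\infty$, and
$$h_b(t_0+v/\log b)/h_b(t_0)\to e^v$$
locally uniformly in $v$. Choose $l$ so that $1+l/b\sim|h_b(t_0)|$, and pass to a subsequence along which $h_b(t_0)/|h_b(t_0)|$ converges. Hurwitz's theorem then gives solutions of $h_b(t)=1+l/b$ tending to $t_0$. If $t_0$ is real, the intermediate value theorem gives real ones. $\square$

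**5.3 Lemma.** *The zeros are dense in the strip $0<\operatorname{Re}t<1$.*

**Proof.** It suffices to treat $t_0=\sigma+i\tau$ with $0<\sigma<1$ and $1/\sigma\notin\mathbb Z$. Let $D$ be the border strip with $l$ rows of length $d$, where $d=\lceil l^{\sigma/(1-\sigma)}\rceil$, and put $N=dl$. Expanding (2) gives
$$(-1)^{l-1}N^{1-t}s_D(1^t)=\sum_{j=1}^l\Bigl(-\frac{N^t}{d}\Bigr)^{j-1}R_j,\tag{13}$$
where
$$R_j=\frac1{l^{j-1}}\sum_{\substack{l_1+\dots+l_j=l\\ l_i\ge1}}\ \prod_{i=1}^j\frac{h_{dl_i}}{N^{t-1}}.$$

Put $t=t_0+v/\log N$, with $v$ in a compact set. Let $l\to\infty$ along a subsequence on which $N^{i\tau}\to\eta$. Since $N^\sigma/d\to1$, we have $N^t/d\to\eta e^v$.

Uniformly in $l_i$, the $i$th factor in $R_j$ is $(1+o(1))(l_i/l)^{t-1}/\Gamma(t)$. For large $l$ its absolute value is at most $C(l_i/l)^{\rho-1}$, where $\rho=\sigma/2$. So for fixed $j$, the Riemann sum $R_j$ converges to a Dirichlet integral, whose value is $1/\Gamma(jt_0)$.

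To bound the tail of (13), note that $m^{\rho-1}$ is at most a constant times the coefficient of $x^m$ in $x(1-x)^{-\rho}$. For $1/\rho\le j\le l$ this gives
$$|R_j|\le C_1^j\,l^{1-j\rho}\,\frac{\Gamma(l-j+j\rho)}{\Gamma(j\rho)\,\Gamma(l-j+1)}\le\frac{C_1^j}{\Gamma(j\rho)}.$$
Therefore (13) converges, locally uniformly in $v$, to $E(-\eta e^v)$, where
$$E(X)=\sum_{j\ge1}\frac{X^{j-1}}{\Gamma(jt_0)}.$$

By Stirling's formula, $E$ is entire of order $1/\sigma$. This order is not an integer, so Hadamard's factorization theorem shows that $E$ has a zero. Since $E(0)\ne0$, that zero has the form $-\eta e^v$. By Hurwitz's theorem, the polynomials $s_D(1^t)$ have zeros tending to $t_0$. $\square$

**Proof of Theorem C(b) and (c).** Combine Proposition 5.1, Lemmas 5.2 and 5.3, and (11). $\square$

## 6. Inequalities for skew characters.

Let $\chi^{\lambda/\mu}$ be the skew character of the symmetric group, so that $s_{\lambda/\mu}=\sum_\nu z_\nu^{-1}\chi^{\lambda/\mu}(\nu)p_\nu$. Stanley's question concerns the sum of the terms with fewest parts, evaluated at $p_1=p_2=\dots=1$. Theorem B determines the sign of that sum, and of the whole sum, for a much larger family of weights.

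**6.1 Theorem.** *Let $r=\operatorname{rank}(\lambda/\mu)$.*

(a) *Let $p_j=j\int y^{j-1}\,d\theta(y)$, where $\theta$ is a positive measure on $[0,\infty)$ with finite moments and infinite support. Then*
$$(-1)^{z(\lambda/\mu)}\sum_{\ell(\nu)=r}z_\nu^{-1}\chi^{\lambda/\mu}(\nu)\,p_\nu>0.$$

(b) *Suppose moreover that $d\theta=f(y)\,dy$ on a bounded interval $[0,R]$, where $0\le f\le1$, and $0<f<1$ on a set of positive measure. Then the same inequality holds for the sum over all $\nu$.*

**Proof.** (a) The sum is the coefficient of $t^r$ in $s_{\lambda/\mu}$ after each $p_j$ is replaced by $tp_j$. This replacement gives $h_j=t\,m_{j-1}+O(t^2)$ for $j\ge1$, where the $m_j$ are the moments of $\theta$. The terms of order $t^r$ in (2) come from the bijections fixing $A\cap B$. Up to sign, their sum is
$$\det(m_{a-1-b})_{a\in A\setminus B,\ b\in B\setminus A}.$$
By Corollary 3.2, this determinant is nonzero and has the sign of its term indexed by $\mathcal P$. In (2), that term has sign $(-1)^{z(\lambda/\mu)}$.

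(b) We use the classical Markov–Krein transform. Put
$$G(\zeta)=\sum_{j\ge0}h_j\zeta^{-j-1}=\frac1\zeta\exp\int_0^R\frac{f(y)\,dy}{\zeta-y}.$$
For $\operatorname{Im}\zeta>0$, we have
$$-\arg G(\zeta)=\arg\zeta+\int_0^R\frac{f(y)\operatorname{Im}\zeta}{|\zeta-y|^2}\,dy\in(0,\pi),$$
because the corresponding integral over $[0,\infty)$ with $f=1$ equals $\pi-\arg\zeta$. Also $G$ is analytic off $[0,R]$, real on the rest of the real axis, and asymptotic to $1/\zeta$. Hence $G$ is the Cauchy transform of a probability measure on $[0,R]$, whose moments are the $h_j$.

If this measure had finite support, then the boundary values of $G$ would be real almost everywhere. Their argument on $(0,R)$ is $-\pi f$ almost everywhere, so this would contradict the hypothesis on $f$. Theorem B now applies. $\square$

Lebesgue measure on $[0,1]$ in part (a) gives the case settled by Chen and Yang.
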